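\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}

\usepackage{amssymb, amsthm, enumerate, array}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CAC}{\mathrm{CAC}}
\newcommand{\CACe}{\mathrm{CAC^e}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Optimal Conflict-Avoiding Codes via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conflict-avoiding codes (CACs) let unsynchronized users share a collision channel with bounded delay.
Lo, Wong, Xu and Zhang proved that, under certain cyclotomic conditions on a prime $p$, the largest CAC of length $\frac{w-1}{d}p^r$ and weight $w$ has $(p^r-1)/(2d)$ codewords.
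Their proof uses Kneser's theorem to analyze the codewords with unusually few differences.
We give a short, self-contained proof in which these codewords need no separate treatment.
The pigeonhole principle reduces the upper bound to length $p^r$ and weight $d+1$, where it is trivial for $d=1$ and follows from a one-paragraph argument in general.
The latter argument also yields their optimality theorems for the lengths $p^r$, $wp^r$ and $(2w-1)p^r$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the collision channel without feedback~\cite{MM85}, a packet gets through only when no other packet occupies its time slot.
A conflict-avoiding code~\cite{LT05} gives each user a periodic schedule of $w$ slots out of $L$, so that two users collide at most once per period however their clocks are shifted.
If at most $w$ users are active, each of them therefore succeeds at least once per period.
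The basic problem is to decide how many schedules such a code can contain.

\subsection{Conflict-Avoiding Codes}

Write $\Z_L$ for the integers modulo $L$, $\Z_L^*$ for its nonzero elements, and $\Z_L^\times$ for its units.
For $S\subseteq\Z_L$, put $d^*(S)\triangleq\{x-y:\,x,y\in S,\ x\neq y\}$.
We assume $w\geq 2$ throughout.

\begin{definition}\rm
A family $\C$ of $w$-subsets of $\Z_L$, called \emph{codewords}, is a \emph{conflict-avoiding code (CAC)} of length $L$ and weight $w$ if the sets $d^*(S)$, $S\in\C$, are pairwise disjoint.
\end{definition}

These codes form the class $\CAC(L,w)$.
Their largest size is $K(L,w)$, and a code of that size is \emph{optimal}.
A codeword $\{0,g,\ldots,(w-1)g\}$ is \emph{equi-difference} with \emph{generator} $g$.
Its nonzero differences are the elements $kg$ with $k$ in the set of integers
\[
I_w\triangleq\{\pm1,\pm2,\ldots,\pm(w-1)\}.
\]
The codes having only equi-difference codewords form the class $\CACe(L,w)$.

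\subsection{Known Optimal Constant-Weight CACs}

For a prime $p$ and a divisor $e$ of $p-1$, let $H^e(p)$ be the subgroup of index $e$ in $\Z_p^\times$, and let $\mathcal{H}^e(p)$ be the set of its cosets.
A set of $e$ integers is a \emph{system of distinct representatives (SDR)} of $\mathcal{H}^e(p)$ if, modulo $p$, it has one member in each coset.
Our subject is the following theorem of Lo, Wong, Xu and Zhang.

\begin{theorem}[{\cite[Theorem 6]{LWXZ}}]\label{thm:main}
Let $d$ be a positive divisor of $w-1$, and put $a=(w-1)/d$.
Let $p\geq w$ be a prime with $2d\mid(p-1)$.
Suppose that each of the sets
\begin{equation}\label{eq:SDR}
\{\pm1,\ldots,\pm d\}\qquad\text{and}\qquad\{i+ja:\,-d\leq j\leq d-1\},\quad 1\leq i\leq a-1,
\end{equation}
is an SDR of $\mathcal{H}^{2d}(p)$.
Then, for every $r\geq1$,
\[
K(ap^r,w)=\frac{p^r-1}{2d}.
\]
\end{theorem}

For $r=1$, the codes were constructed by Momihara, M\"uller, Satoh and Jimbo~\cite[Theorem 3.7]{MMSJ07}.
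Their optimality for general weights was obtained under additional hypotheses in~\cite[Theorem 10]{SWC10} and~\cite[Theorem 7]{SW10}.
Recently, Wong, Xu, Lo, Shum and Zhang~\cite{WXLSZ26} extended the case $d=1$ from $p^r$ to products of prime powers.

Theorem~\ref{thm:main} has three companions, which generalize results of~\cite{MMSJ07,SW10,SWC10}.

\begin{theorem}[{\cite[Theorems 10, 12 and 14]{LWXZ}}]\label{thm:companions}
Let $p$ be a prime with $(2w-2)\mid(p-1)$, and suppose that some code in $\CACe(p,w)$ has $(p-1)/(2w-2)$ codewords.
Let $n=p^r$ with $r\geq1$.
Then
\begin{enumerate}[(i)]
\item $K(n,w)=\frac{n-1}{2w-2}$;
\item $K(wn,w)=\frac{n-1}{2w-2}+\frac{n-1}{2}+1$, provided that the Legendre symbols satisfy $\big(\frac{i}{p}\big)\big(\frac{i-w}{p}\big)=-1$ for $1\leq i\leq w-1$;
\item $K((2w-1)n,w)=n+\frac{n-1}{2w-2}$.
\end{enumerate}
\end{theorem}

\subsection{Main Contributions}

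The upper bounds in~\cite{SW10,SWC10,LWXZ,WXLSZ26} count all nonzero differences, expecting $2w-2$ from each codeword.
A codeword with fewer is called \emph{exceptional}, and the work lies in controlling such codewords.
For Theorem~\ref{thm:main}, this is done in~\cite{LWXZ} by applying Kneser's theorem~\cite{Kneser53} twice: once to bound the order of the stabilizer of $S-S$, and once to show that this order does not divide $w-1$.
The cases $p>2w-2$ and $p\leq 2w-2$ are then separated.
In the second case one exceptional codeword may survive, and its effect is removed by rounding.

We count only the differences that are divisible by $a$.
A codeword has $ad+1$ elements, so $d+1$ of them lie in one coset of the subgroup $a\Z_{ap^r}\cong\Z_{p^r}$.
Since $p>2d$, these elements alone use up at least $2d$ of the $p^r-1$ nonzero members of that subgroup.
This holds whether or not the codeword is exceptional, and it gives the exact bound.
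Table~\ref{tab:comparison} compares the two arguments.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|l|l}
 & \cite{LWXZ}, and \cite{WXLSZ26} for $d=1$ & This paper \\ \hline\hline
Differences counted & all & multiples of $a$ \\
Additive tool & Kneser's theorem (quoted) & Lemma~\ref{lem:transform} (proved); none if $d=1$ \\
Exceptional codewords & analyzed through stabilizers & not distinguished \\
Cases & $p>2w-2$ and $p\leq2w-2$ & one \\
Rounding & needed & not needed \\ \hline
\end{tabular}
\end{center}
\caption{Proofs of the upper bound in Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

The paper contributes the following.
\begin{enumerate}[1.]
\item The inequality $K(an,ad+1)\leq K(n,d+1)$ for all positive integers $a,n,d$, and the resulting proof of Theorem~\ref{thm:main}.
\item A proof of Theorem~\ref{thm:companions} that likewise avoids Kneser's theorem.
\end{enumerate}
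The simplification is in the upper bounds.
The codes attaining them are the known ones, and we verify them briefly so that the proofs are complete.

Section~\ref{sec:additive} proves the one additive lemma that we need.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:direct} and Theorem~\ref{thm:companions} in Section~\ref{sec:extend}.
Section~\ref{sec:conclusion} concludes.

\section{Additive Combinatorics without Kneser's Theorem}\label{sec:additive}

For $X,Y\subseteq\Z_L$, write $X\pm Y\triangleq\{x\pm y:\,x\in X,\ y\in Y\}$.
The next lemma comes from the classical Dyson transform, which is the usual way to prove the Cauchy--Davenport inequality and is one step in the usual proof of Kneser's theorem; see~\cite[Section 5.1]{TV06} and also~\cite{Kemperman56}.

\begin{lemma}\label{lem:transform}
Every non-empty $S\subseteq\Z_L$ has a non-empty subset $Y$ such that
\[
|S-S|\geq 2|S|-|Y|
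\]
and the order of the subgroup $H$ generated by $Y-Y$ divides $2|S|-|Y|$.
\end{lemma}
\begin{proof}
Consider the pairs $(X,Y)$ of subsets of $\Z_L$ with
\begin{equation}\label{eq:pairs}
\emptyset\neq Y\subseteq S,\qquad |X|+|Y|=2|S|,\qquad |X+Y|\leq|S-S|.
\end{equation}
The pair $(-S,S)$ is one of them; choose one with $|Y|$ smallest.
Suppose that $x+y'-y\notin X$ for some $x\in X$ and $y,y'\in Y$.
After translating $X$ by $y-x$, which preserves~\eqref{eq:pairs}, we have $y\in X$ and $y'\notin X$.
Since $(X\cup Y)+(X\cap Y)\subseteq X+Y$, the pair $(X\cup Y,X\cap Y)$ then satisfies~\eqref{eq:pairs} and has a smaller second set, a contradiction.
Hence $X$ is a union of cosets of $H$.
So $|H|$ divides $|X|=2|S|-|Y|$, and $|X|\leq|X+Y|\leq|S-S|$.
\end{proof}

For Theorem~\ref{thm:main} we need only the following known case of the Cauchy--Davenport inequality for groups without small subgroups (see, e.g.,~\cite{DeVos16}).
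The bound on $K$ is~\cite[Theorem 5]{SW10}.

\begin{corollary}\label{cor:CD}
Let $d\geq1$.
If all prime factors of $n$ exceed $2d$, then $|d^*(S)|\geq2d$ for every $(d+1)$-subset $S$ of $\Z_n$.
Consequently, $K(n,d+1)\leq(n-1)/(2d)$.
\end{corollary}
\begin{proof}
Take $Y$ and $H$ from Lemma~\ref{lem:transform}.
If $|Y|\geq2$, then $|H|$ is a divisor of $n$ between $2$ and $2d$, which is impossible.
So $|Y|=1$ and $|S-S|\geq2d+1$.
The bound on $K$ follows because the sets $d^*(S)$ of a code are disjoint subsets of $\Z_n^*$.
\end{proof}

For $d=1$ the lemma is unnecessary, since the corollary says only that $x\neq-x$ for $x\in\Z_n^*$ when $n$ is odd.

\section{Optimal CACs from a Direct Construction}\label{sec:direct}

\subsection{The construction}

We pass from $\Z_p$ to $\Z_{p^r}$ by means of the lowest nonzero $p$-ary digit, as in~\cite{Levenshtein07} and~\cite[Theorem 5]{LWXZ}.
For $x\in\Z_{p^r}^*$, write $x=p^tu$ with $p\nmid u$, and let $\lambda(x)\triangleq u\bmod p$.
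Then $\lambda(kx)=k\lambda(x)$ whenever $p\nmid k$.
In particular, multiplication by $k$ maps $\lambda^{-1}(1)$ bijectively onto $\lambda^{-1}(k)$, so $\lambda$ takes each value in $\Z_p^\times$ exactly $(p^r-1)/(p-1)$ times.

\begin{lemma}\label{lem:lift}
Let $p\geq w$ be a prime not dividing the positive integer $a$.
Let $\Gamma\subseteq\Z_p^\times$ satisfy
\begin{equation}\label{eq:separate}
k\Gamma\cap\ell\Gamma=\emptyset\quad\text{for all distinct }k,\ell\in I_w\text{ with }k\equiv\ell\pmod a.
\end{equation}
Then the elements $(1,x)\in\Z_a\times\Z_{p^r}\cong\Z_{ap^r}$ with $x\in\lambda^{-1}(\Gamma)$ generate a code in $\CACe(ap^r,w)$ with $|\Gamma|(p^r-1)/(p-1)$ codewords.
\end{lemma}
\begin{proof}
Every $k\in I_w$ is a unit modulo $p^r$, so each codeword has $w$ elements.
Suppose that $k(1,x)=\ell(1,y)$ with $k,\ell\in I_w$ and $x,y\in\lambda^{-1}(\Gamma)$.
Then $k\equiv\ell\pmod a$ and $k\lambda(x)=\ell\lambda(y)$.
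By~\eqref{eq:separate} we get $k=\ell$, and hence $x=y$.
\end{proof}

\subsection{Optimal CACs of length $\frac{w-1}{d}p^r$}

The following reduction replaces the analysis of exceptional codewords.

\begin{theorem}\label{thm:reduction}
For all positive integers $a$, $n$ and $d$,
\[
K(an,ad+1)\leq K(n,d+1).
\]
\end{theorem}
\begin{proof}
Let $\C\in\CAC(an,ad+1)$.
By the pigeonhole principle, each $S\in\C$ contains $d+1$ elements that are congruent modulo $a$.
Translate them to a subset $S'$ of $a\Z_{an}\cong\Z_n$.
The sets $d^*(S')\subseteq d^*(S)$ are non-empty and pairwise disjoint, so the sets $S'$ form a code in $\CAC(n,d+1)$ with $|\C|$ codewords.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $w=ad+1$, and $p>2d$ because $2d\mid(p-1)$.
By Theorem~\ref{thm:reduction} and Corollary~\ref{cor:CD},
\[
K(ap^r,w)\leq K(p^r,d+1)\leq\frac{p^r-1}{2d}.
\]
For the reverse inequality, split $I_w$ into residue classes modulo $a$.
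These classes are the sets in~\eqref{eq:SDR}, with the first one multiplied by $a$.
As $a<p$, each class is an SDR of $\mathcal{H}^{2d}(p)$.
Thus $\Gamma=H^{2d}(p)$ satisfies~\eqref{eq:separate}, and Lemma~\ref{lem:lift} gives a code with $(p^r-1)/(2d)$ codewords.
\end{proof}

\begin{example}\rm
Take $p=w=5$ and $a=d=r=2$.
Here $H^4(5)=\{1\}$, and both $\{\pm1,\pm2\}$ and $\{\pm1,\pm3\}$ are SDRs.
Lemma~\ref{lem:lift} gives the six generators $1,5,11,21,31,41$ in $\Z_{50}$.
On the other hand, any five elements of $\Z_{50}$ include three of the same parity, and these use at least four of the $24$ nonzero even differences.
Hence $K(50,5)=6$.
The set $\{0,10,20,30,40\}$ is exceptional, with four nonzero differences in place of eight.
All four are even, so our count is unaffected.
\end{example}

\begin{remark}\rm
Theorem~\ref{thm:reduction} and Corollary~\ref{cor:CD} show that
\begin{equation}\label{eq:general}
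K(an,ad+1)\leq\frac{n-1}{2d}\quad\text{whenever all prime factors of $n$ exceed $2d$.}
\end{equation}
These primes may be smaller than the weight, and they may divide $a$.
For instance, $K(105,6)\leq10$, whereas the general bound of~\cite{SWC10} gives $11$.
The case $d=1$ of~\eqref{eq:general} also proves the optimality of the codes of length $(w-1)p_1^{r_1}\cdots p_s^{r_s}$ constructed in~\cite{WXLSZ26}, using only that the primes $p_i$ are odd.
\end{remark}

\section{Optimal CACs from Smaller-Length CACs}\label{sec:extend}

This section proves Theorem~\ref{thm:companions} and is not needed for Theorem~\ref{thm:main}.
We keep the hypotheses of Theorem~\ref{thm:companions}, so $n=p^r$ and $p\geq2w-1$.

For any positive integer $a$ and any $w$-subset $S$ of $\Z_{an}$, let $Y_S$ and $H_S$ be given by Lemma~\ref{lem:transform}.
Then
\begin{equation}\label{eq:deficit}
|d^*(S)|\geq(2w-2)-(|Y_S|-1)\qquad\text{and}\qquad |H_S|\text{ divides }a.
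\end{equation}
To see the second assertion, note that $H_S$ is trivial if $|Y_S|=1$.
Otherwise $|H_S|\leq2w-2<p$, so $|H_S|$ is a divisor of $an$ coprime to $n$.

\subsection{Optimal CACs of length $p^r$}

\begin{proof}[Proof of Theorem~\ref{thm:companions}(i)]
Let $\Gamma$ consist of one generator for each codeword of the given code.
If $kg=\ell h$ with $k,\ell\in I_w$ and $g,h\in\Gamma$, then $g=h$ by the definition of a CAC, and then $k=\ell$ because $|k-\ell|<p$.
So Lemma~\ref{lem:lift} with $a=1$ gives a code $\C_0\in\CACe(n,w)$ of size $(n-1)/(2w-2)$.
It is optimal by Corollary~\ref{cor:CD}.
\end{proof}

\subsection{Optimal CACs of length $wp^r$}

\begin{proof}[Proof of Theorem~\ref{thm:companions}(ii)]
The residue classes of $I_w$ modulo $w$ are the pairs $\{i,i-w\}$, $1\leq i\leq w-1$.
Hence Lemma~\ref{lem:lift} applies with $a=w$ and $\Gamma=H^2(p)$.
It gives $(n-1)/2$ codewords in $\Z_w\times\Z_n$ whose nonzero differences have both coordinates nonzero.
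Adding $\Z_w\times\{0\}$ and the sets $\{0\}\times S$, $S\in\C_0$, produces a code of the stated size.

Now let $\C\in\CAC(wn,w)$.
By~\eqref{eq:deficit}, every $H_S$ lies in the subgroup $n\Z_{wn}$ of order $w$.
The sets $d^*(Y_S)\subseteq d^*(S)$ are disjoint sets of nonzero elements of this subgroup, and $|d^*(Y_S)|\geq|Y_S|-1$.
Thus $\sum_{S\in\C}(|Y_S|-1)\leq w-1$.
Summing the inequality in~\eqref{eq:deficit} over $\C$ gives
\[
(2w-2)|\C|\leq(wn-1)+(w-1)=(n-1)+(w-1)(n-1)+(2w-2).\qedhere
\]
\end{proof}

\subsection{Optimal CACs of length $(2w-1)p^r$}

\begin{proof}[Proof of Theorem~\ref{thm:companions}(iii)]
Put $a=2w-1$, and take the $n$ generators $1+ax\in\Z_{an}$, $0\leq x<n$.
The members of $I_w$ are distinct and nonzero modulo $a$, and they are units modulo $n$.
So, for $k,\ell\in I_w$, the equation $k(1+ax)=\ell(1+ay)$ forces $k=\ell$ and then $x=y$.
None of these differences lies in $a\Z_{an}\cong\Z_n$.
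Adding a copy of $\C_0$ inside this subgroup produces a code of the stated size.

Now let $S$ be any $w$-subset of $\Z_{an}$.
The order $|H_S|$ divides both $2w-1$ and $2w-|Y_S|$, so it divides $|Y_S|-1$.
Since $Y_S$ lies in one coset of $H_S$, we have $|Y_S|\leq|H_S|$, and therefore $|Y_S|=1$.
By~\eqref{eq:deficit}, $|d^*(S)|\geq2w-2$.
Hence
\[
K(an,w)\leq\frac{an-1}{2w-2}=n+\frac{n-1}{2w-2}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The codes of length $\frac{w-1}{d}p^r$ in Theorem~\ref{thm:main} are optimal because they exhaust the nonzero elements of the subgroup of order $p^r$, of which every codeword must use at least $2d$ as differences.
Counting in this subgroup removes the need to study exceptional codewords, and it gives the more general bound~\eqref{eq:general}.
The only additive input is Lemma~\ref{lem:transform}, which also suffices for the lengths $p^r$, $wp^r$ and $(2w-1)p^r$.

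\end{document}
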